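\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{tthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Type and cotype of tensor products with Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much type can be lost in an injective tensor product with Euclidean spaces. If $X$ has type 2, then the type 2 constant of $\ell^d_2\otimes_\ve X$ is $O(d^{1/4})$, and the exponent $1/4$ is optimal, even among 2-uniformly smooth spaces. More generally, the optimal exponent for type $p$ and $m$ Euclidean factors is $m/(mp'+2)$. As applications we show that type 2 constants are not submultiplicative up to logarithmic factors under injective tensor products, and we find the optimal exponents for the cotype of the corresponding projective tensor products.
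\end{abstract}
\maketitle

\section{Introduction}

Type and cotype are hard to estimate for tensor products of Banach spaces. The basic positive result is due to N. Tomczak-Jaegermann (\cite{TJ1}). Her estimates for the Schatten classes imply that the type 2 constant of the $d\times d$ matrices with the operator norm satisfies
\begin{equation}\label{eq-TJ}
T_2(\ell^d_2\otimes_\ve\ell^d_2)\lesssim\sqrt{\log d}\qquad(d\geq2).
\end{equation}
This is one of the basic matrix concentration inequalities, and two extensions of it have been conjectured.

The first concerns the injective tensor product of $r$ copies of $\ell^d_2$. Bandeira, Gopi, Jiang, Lucca and Rothvoss (\cite{BGJLR}) bounded its type 2 constant by $C_rd^{\frac12-\frac1{2r}}\log d$, using covering estimates related to those of Lata\l a (\cite{L}). Aden-Ali (\cite{AA}) removed the logarithm. Conjecture 16 of \cite{BDLNR} predicts a polylogarithmic bound, but these geometric methods meet a ``volumetric barrier''. Even for matrices they give only $d^{1/4}$, which is relevant to Talagrand's question about a geometric proof of the matrix inequalities (section 16.10 of \cite{Ta}). The second conjecture comes from position based cryptography. Junge, Kubicki, Palazuelos and P\'erez-Garc\'ia (\cite{JKPP}, see also \cite{MPP}) proposed a type 2 estimate for an injective tensor product built from Schatten classes and Euclidean spaces, and supported it by a volume ratio computation.

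Behind both conjectures lies a general problem. {\it Is there a constant $C$ such that
\begin{equation}\label{eq-problem}
T_2(\ell^d_2\otimes_\ve X)\leq C\big(\log(2d\dim X)\big)^C\,T_2(X)
\end{equation}
for every $d$ and every finite dimensional normed space $X$? If not, which power of $d$ is needed?} By induction on $r$, (\ref{eq-problem}) would give the first conjecture. The trivial estimate has $\sqrt d$ in place of the logarithmic factor.

The closest earlier results are about the dual question of G. Pisier (\cite{P3}) on the cotype of projective tensor products. Bri\"et, Naor and Regev (\cite{BNR}) used locally decodable codes to embed $\ell^k_\infty$ into certain threefold products of $\ell_p$ spaces. Recently Zhang, Xu, Fang, Qi and Liu (\cite{ZXFQL}) embedded $\ell^k_\infty$ uniformly into $\ell_2\otimes_\pi\ell_p$ for $1<p<2$; see \cite{C} for three Hilbert spaces. By \cite{ZXFQL}, $T_2(\ell^d_2\otimes_\ve X)$ can be unbounded in $d$ for a space $X$ of type 2. However, the Euclidean factor there has dimension at least doubly exponential in $k$, which is compatible with (\ref{eq-problem}). All known codes with a constant number of queries have superpolynomial length (see \cite{BPP}), and we know of no earlier example in which a power of $d$ is lost.

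In this paper we show that (\ref{eq-problem}) is false and we find the correct power, for every type and every number of Euclidean factors. We write
$$\Le^m_d(X)=\underbrace{\ell^d_2\otimes_\ve\cdots\otimes_\ve\ell^d_2}_{m}\otimes_\ve X$$
for the space of $m$-linear maps from $(\ell^d_2)^m$ into $X$ with the usual norm.

\begin{tthm}
Let $1<p\leq2$, $m\geq1$ and $\alpha=\frac{m}{mp'+2}$.
\begin{itemize}
\item[(1)] For every Banach space $X$ of type $p$ and every $d\geq1$ we have
$$T_p(\Le^m_d(X))\leq C_m\,T_p(X)\,d^{\alpha}.$$
\item[(2)] For every $\eta>0$ there is a $p$-uniformly smooth Banach space $X$ such that
$$T_p(\Le^m_d(X))\geq d^{\alpha-\eta}$$
for all sufficiently large $d$.
\end{itemize}
\end{tthm}

For $p=2$ and $r=m+1$ we have $\alpha=\frac12-\frac1{2r}$. Thus the exponent of the volumetric barrier is the true one as soon as one of the $r$ factors is allowed to be an arbitrary 2-uniformly smooth space. If we let $T_2(X)$ grow like $\sqrt{\log d}$, then there is no loss in the exponent and $X$ can be taken of dimension at most $d^{r}$. This disproves (\ref{eq-problem}).

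Part (2) is the main point, and it comes from a stronger statement. In the simplest case this statement reads as follows.

\begin{tthm}
For every $\eta>0$ there is a 2-uniformly smooth Banach space $X$ such that, for all sufficiently large $d$, every normed space of dimension at most $d^{\frac12-\eta}$ is $13$-isomorphic to a $13$-complemented subspace of $\ell^d_2\otimes_\ve X$, and also of $\ell^d_2\otimes_\pi X^*$. The exponent $\frac12$ is optimal.
\end{tthm}

We explain the construction in this case. Let $Z$ be a $k$-dimensional space. To each functional $f$ in a net of $B_{Z^*}$ we attach independent random unit vectors $t\in\ell^d_2$. We look for a norm on $Z\otimes\ell^d_2$ in which all the functionals $f\otimes t$ are bounded and the elementary tensors keep their size. For such a norm the map sending $z$ to the operator $x\mapsto z\otimes x$ is an embedding of $Z$. There are exponentially many functionals, so that the obvious smooth substitute for their maximum has smoothness constant of order $\sqrt k$. However, when $d$ is much larger than $k^2$, only polynomially many of them can be large at any given point. Smoothness is a local property, and we show that it is governed by this much smaller number.

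Norms defined by random vectors go back to Gluskin (\cite{G}); see \cite{HT} for recent results on their cotype. For the upper estimate we use the Gaussian shift (PAC-Bayesian) argument, which Aden-Ali (\cite{AA}) applied to scalar tensors, together with an inequality of Vitale (\cite{V}). Related estimates for vector valued Gaussian chaoses appear in \cite{ALM1, ALM2}. Note that our spaces are not the particular ones in the conjectures of \cite{BDLNR} and \cite{JKPP}, and we do not decide those conjectures.

Section \ref{sec-upper} contains the definitions and the upper estimate. In section \ref{sec-lower} we construct the smooth spaces and prove the embedding theorem. Section \ref{sec-app} gives the applications to the type of injective tensor products and to the cotype of projective tensor products.

All spaces are real. We refer to \cite{P2, TJ2} for standard facts from the local theory of Banach spaces. The unit ball of $X$ is $B_X$, Euclidean norms are denoted by $\abs{\cdot}$, and $p'$ is the conjugate exponent of $p$. Independent Rademacher and standard Gaussian variables are denoted by $(\ve_i)$ and $(g_i)$. The constants implicit in $\lesssim$ and $\gtrsim$ are absolute, and $C_m$ depends only on $m$. For $1<p\leq2$ and $m\geq1$ we always put
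\begin{equation}\label{eq-kappa}
\kappa=\frac{mp'}{mp'+2},\qquad\text{so that}\qquad\frac12\leq\kappa<1,\qquad\frac{m}{2\kappa}=\frac m2+\frac1{p'},\qquad\alpha=\frac{\kappa}{p'}.
\end{equation}

\section{Type of spaces of multilinear maps}\label{sec-upper}

\subsection{Definitions and basic properties}

\begin{defn}
Let $X$ be a Banach space and $1<p\leq2\leq q<\infty$.
\begin{itemize}
\item[(1)] The type and cotype constants $T_p(X)$ and $C_q(X)$ are the least constants such that
\begin{align*}
\Big(\E\Big\Vert\sum_i\ve_ix_i\Big\Vert^p\Big)^{\frac1p}&\leq T_p(X)\Big(\sum_i\norm{x_i}^p\Big)^{\frac1p},\\
\Big(\sum_i\norm{x_i}^q\Big)^{\frac1q}&\leq C_q(X)\Big(\E\Big\Vert\sum_i\ve_ix_i\Big\Vert^q\Big)^{\frac1q}
\end{align*}
for all finite sequences $(x_i)$ in $X$.
\item[(2)] $U_p(X)$ is the least constant such that
$$\frac{\norm{x+y}^p+\norm{x-y}^p}{2}\leq\norm{x}^p+U_p(X)^p\norm{y}^p$$
for all $x,y\in X$. We call $X$ $p$-uniformly smooth if $U_p(X)<\infty$.
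\item[(3)] A normed space $Z$ is said to $\lambda$-factor through $X$ if there are operators $J:Z\rightarrow X$ and $Q:X\rightarrow Z$ with $QJ=I_Z$ and $\norm{J}\norm{Q}\leq\lambda$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem-basic}
We collect the standard facts that we need.
\begin{itemize}
\item[(1)] By induction on the number of vectors we have $T_p(X)\leq U_p(X)$. By H\"older's inequality we have $C_{p'}(X)\leq T_p(X^*)$ and $C_{p'}(X^*)\leq T_p(X)$.
\item[(2)] Hilbert spaces have $U_p=1$, and the constant $U_p$ of an $\ell_p$-sum is the supremum of the constants of the summands. Moreover, $U_2(\ell_\nu)\leq\sqrt{\nu-1}$ for $2\leq\nu<\infty$ (\cite{BCL}).
\item[(3)] Since $g_i$ has the same law as $\ve_i\abs{g_i}$, we have
$$\sqrt{\frac2\pi}\,\E\Big\Vert\sum_i\ve_ix_i\Big\Vert\leq\E\Big\Vert\sum_ig_ix_i\Big\Vert\leq T_p(X)\Big(\sum_i\norm{x_i}^p\Big)^{\frac1p}.$$
\item[(4)] If $Z$ $\lambda$-factors through $X$, then $Z$ is $\lambda$-isomorphic to a $\lambda$-complemented subspace of $X$, and $Z^*$ $\lambda$-factors through $X^*$. For $Z=\ell^k_1$ the unit vector bases give $T_p(X)\geq k^{1/p'}/\lambda$ and $C_q(X^*)\geq k^{1/q}/\lambda$.
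\end{itemize}
\end{rem}

\subsection{Gaussian series of multilinear maps}

We use the following inequality for the Wills functional, due in this form to Vitale (\cite{V}). {\it If $T\subseteq\R^n$ is bounded and nonempty and $g=(g_1,\dots,g_n)$, then}
\begin{equation}\label{eq-Vitale}
\E\exp\Big(\sup_{v\in T}\Big[\ip{g}{v}-\frac{\abs{v}^2}{2}\Big]\Big)\leq\exp\Big(\E\sup_{v\in T}\ip{g}{v}\Big).
\end{equation}

\begin{prop}\label{prop-gauss}
Let $A_1,\dots,A_n\in\Le^m_d(X)$ and $A_g=\sum_ig_iA_i$. Put
$$\sigma=\Big(\sum_i\norm{A_i}^2\Big)^{\frac12}\quad\text{and}\quad M=\sup_{\abs{x_1}=\cdots=\abs{x_m}=1}\E\norm{A_g(x_1,\dots,x_m)}.$$
Then for every $0<\beta\leq d$ we have
$$\E\norm{A_g}\leq\Big(\frac{2d}{\beta}\Big)^{\frac m2}\big(M+\sqrt m\,\sigma\big)+\sqrt{m\beta}\,\sigma.$$
\end{prop}

\begin{proof}
For $w\in B_{X^*}$ and $y=(y_1,\dots,y_m)\in(\R^d)^m$ let $v(w,y)=(\ip{w}{A_i(y)})^n_{i=1}$, so that $\ip{g}{v(w,y)}=\ip{w}{A_g(y)}$. We fix $\lambda>0$ and define
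$$\Psi(g,y)=\sup_{w\in B_{X^*}}\Big[\lambda\ip{w}{A_g(y)}-\frac{\lambda^2}{2}\abs{v(w,y)}^2\Big]-\lambda M\prod^m_{j=1}\abs{y_j}.$$
By (\ref{eq-Vitale}) we have $\E_ge^{\Psi(g,y)}\leq1$ for every $y$. Let $\gamma=(\gamma_1,\dots,\gamma_m)$ consist of independent standard Gaussian vectors in $\R^d$, independent of $g$. Jensen's inequality and Fubini's theorem give
\begin{equation}\label{eq-log}
\E_g\log\E_\gamma e^{\Psi(g,\gamma)}\leq0.
\end{equation}

Now we fix $g$, a functional $w\in B_{X^*}$ and unit vectors $x_1,\dots,x_m$, and we put $y_j=\gamma_j+\sqrt\beta\,x_j$. By a translation in the Gaussian integral and Jensen's inequality,
\begin{align}\label{eq-shift}
\begin{split}
\log\E_\gamma e^{\Psi(g,\gamma)}&=\log\E_\gamma\exp\Big(\Psi(g,y)-\sqrt\beta\sum_j\ip{\gamma_j}{x_j}-\frac{m\beta}{2}\Big)\\
&\geq\E_\gamma\Psi(g,y)-\frac{m\beta}{2}.
\end{split}
\end{align}
We bound $\Psi(g,y)$ from below by inserting the fixed $w$. We have
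$$\E_\gamma A_g(y)=\beta^{\frac m2}A_g(x_1,\dots,x_m)\quad\text{and}\quad\E_\gamma\prod_j\abs{y_j}\leq(d+\beta)^{\frac m2}.$$
By multilinearity $\ip{w}{A_i(y)}$ is a sum of $2^m$ terms which are orthogonal in $L_2$. A scalar $l$-linear form of norm at most one on $\ell^d_2$ has squared Hilbert-Schmidt norm at most $d^{l-1}$ when $l\geq1$. Hence a term containing $l\geq1$ of the vectors $\gamma_j$ has second moment at most $\beta^{m-l}d^{l-1}\norm{A_i}^2$, and
$$\E_\gamma\abs{v(w,y)}^2\leq\sigma^2R^2,\quad\text{where}\quad R^2=\beta^m+\frac{(d+\beta)^m}{d}.$$
We insert these estimates into (\ref{eq-shift}), take the supremum over $w$ and $x_1,\dots,x_m$, and integrate in $g$. By (\ref{eq-log}) we obtain
$$\beta^{\frac m2}\E\norm{A_g}\leq M(d+\beta)^{\frac m2}+\frac{\lambda}{2}\sigma^2R^2+\frac{m\beta}{2\lambda}.$$
The infimum over $\lambda$ of the sum of the last two terms is $\sqrt{m\beta}\,\sigma R$. Since $\beta\leq d$, we have $\sqrt\beta R\leq\sqrt\beta\,\beta^{m/2}+(2d)^{m/2}$, and the result follows.
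\end{proof}

\subsection{The case of spaces of type $p$}

\begin{thm}\label{thm-upper}
Let $1<p_0\leq p\leq2$, and let $\kappa$ be given by (\ref{eq-kappa}). For every Banach space $X$ of type $p$ and every $d\geq1$ we have
$$T_{p_0}(\Le^m_d(X))\leq C_m\,T_p(X)\,d^{\kappa/p_0'}.$$
\end{thm}

\begin{proof}
Let $A_1,\dots,A_n\in\Le^m_d(X)$. We may assume that $a_i=\norm{A_i}$ is non-increasing and $\sum_ia_i^{p_0}=1$. We put $\beta=d^\kappa$, so that $(d/\beta)^{m/2}=\beta^{1/p'}$ by (\ref{eq-kappa}). H\"older's inequality gives
$$\Big\Vert\sum_{i\leq\beta}\ve_iA_i\Big\Vert\leq\beta^{1/p_0'}.$$
For $i>\beta$ we have $a_i\leq\beta^{-1/p_0}$, and therefore $(\sum_{i>\beta}a_i^u)^{1/u}\leq\beta^{1/u-1/p_0}$ for every $u\geq p_0$. Thus, by (3) of Remark \ref{rem-basic}, the parameters of the family $(A_i)_{i>\beta}$ satisfy
$$M\leq T_p(X)\beta^{\frac1p-\frac1{p_0}}\quad\text{and}\quad\sigma\leq\beta^{\frac12-\frac1{p_0}}\leq\beta^{\frac1p-\frac1{p_0}}.$$
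Proposition \ref{prop-gauss} now gives
$$\E\Big\Vert\sum_{i>\beta}g_iA_i\Big\Vert\leq\Big(2^{\frac m2}\big(T_p(X)+\sqrt m\big)+\sqrt m\Big)\beta^{1/p_0'}.$$
We conclude by (3) of Remark \ref{rem-basic} and Kahane's inequality.
\end{proof}

\section{Complemented subspaces of spaces of multilinear maps}\label{sec-lower}

\subsection{Sparse systems and smooth norms}

\begin{defn}
Let $E$ be a finite dimensional normed space, $\theta>0$ and $s\in\mathbb{N}$. A finite family $(\varphi_\om)_{\om\in\Om}$ of linear functionals on $E$ is called $(\theta,s)$-sparse if
$$\#\{\om\in\Om:\abs{\varphi_\om(x)}>\theta\}\leq s\quad\text{for every }x\in B_E.$$
\end{defn}

No bound is imposed on the number of the functionals or on their norms. We will show that they can all be made bounded by a renorming whose smoothness depends only on $\theta$ and $s$. We begin with a quantitative form of the usual passage from a convex function to its Minkowski functional.

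\begin{lem}\label{lem-gauge}
Let $F$ be an even convex function on a finite dimensional space with $F(0)=0$. Suppose that $B=\{F\leq1\}$ is bounded, and let $X$ be the normed space with unit ball $B$. If $1<p\leq2$, $K\geq1$ and
$$F(x+y)+F(x-y)\leq2F(x)+K\norm{y}^p\quad\text{for all }x,y\in B,$$
then $U_p(X)\leq3(7K)^{1/p}$.
\end{lem}

\begin{proof}
Let $\norm{x}=1$, so that $F(x)=1$, and let $\psi$ be a subgradient of $F$ at $x$. Then $F(z)\geq1+\psi(z-x)$ for all $z$. Hence $\psi(x)\geq1$, and $\psi(z)\leq\psi(x)$ for $z\in B$. If $z\in B$ and $\psi(z)=0$, then $F(x-z)\geq1$, and the hypothesis gives $F(x+z)\leq1+K\norm{z}^p$. By convexity $\norm{v}\leq\max\{1,F(v)\}$ for all $v$, so that
\begin{equation}\label{eq-tangent}
\norm{x+z}\leq1+K\norm{z}^p\quad\text{for }z\in B\cap\ker\psi.
\end{equation}

Let $y\in X$, $\tau=\norm{y}$ and $u=K(3\tau)^p$. Note that $\tau^p\leq u$. It suffices to show that
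$$\tfrac12\big(\norm{x+y}^p+\norm{x-y}^p\big)\leq1+7u.$$
If $u>1$, this follows from $(1+\tau)^p\leq2(1+\tau^p)\leq4u$. Suppose that $u\leq1$, so that $\tau\leq\frac13$. The number $a=\psi(y)/\psi(x)$ satisfies $\abs{a}\leq\tau$, and
$$x\pm y=(1\pm a)(x+z_\pm),\quad\text{where}\quad z_\pm=\pm\frac{y-ax}{1\pm a}\in\ker\psi.$$
Since $\norm{z_\pm}\leq3\tau\leq1$, (\ref{eq-tangent}) gives $\norm{x\pm y}\leq(1\pm a)(1+u)$. Consequently,
$$\tfrac12\big(\norm{x+y}^p+\norm{x-y}^p\big)\leq(1+\abs{a}^p)(1+u)^p\leq(1+u)^3\leq1+7u.\qedhere$$
\end{proof}

\begin{prop}\label{prop-smooth}
Let $1<p\leq2\leq\nu<\infty$, and let $E$ be a finite dimensional space with $U_p(E)=1$. Suppose that $(\varphi_\om)_{\om\in\Om}$ is $(\theta,s)$-sparse on $E$ and that
$$2\theta(2s)^{1/\nu}\leq1.$$
Then there is a norm $\norm{\cdot}_X$ on the same vector space with the following properties.
\begin{itemize}
\item[(1)] $\norm{x}_E\leq\norm{x}_X$ and $\abs{\varphi_\om(x)}\leq2\norm{x}_X$ for all $x$ and $\om$.
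\item[(2)] $\norm{x}_X\leq\norm{x}_E+\max_{\#S\leq s}\big(\sum_{\om\in S}\abs{\varphi_\om(x)}^\nu\big)^{1/\nu}$ for all $x$.
\item[(3)] $U_p(X)\leq168\sqrt\nu$.
\end{itemize}
\end{prop}

\begin{proof}
We define
$$D(x)=\Big(\sum_{\om\in\Om}\big(\abs{\varphi_\om(x)}-2\theta\big)^\nu_+\Big)^{\frac1\nu}\quad\text{and}\quad F(x)=\norm{x}^p_E+D(x)^p.$$
Both functions are even and convex and vanish at $0$. Let $\norm{\cdot}_X$ be the norm with unit ball $\{F\leq1\}$. It dominates $\norm{\cdot}_E$.

If $y\in B_X$ and $\#S\leq2s$, then the $\ell_\nu(S)$-norm of $(\varphi_\om(y))_{\om\in S}$ is at most $D(y)+2\theta(2s)^{1/\nu}\leq2$. By homogeneity we get
\begin{equation}\label{eq-few}
\Big(\sum_{\om\in S}\abs{\varphi_\om(y)}^\nu\Big)^{\frac1\nu}\leq2\norm{y}_X\quad\text{for all $y$ and all $S$ with $\#S\leq2s$.}
\end{equation}
This proves (1). Next suppose that the right hand side of (2) equals 1. Then $x\in B_E$, so that at most $s$ terms of $D(x)$ are nonzero. Thus $\norm{x}_E+D(x)\leq1$ and $F(x)\leq1$, which proves (2).

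For (3) let $x,y\in B_X$, and let $S$ be the set of all $\om$ such that $\abs{\varphi_\om(x+y)}>2\theta$ or $\abs{\varphi_\om(x-y)}>2\theta$. Since $\norm{x\pm y}_E\leq2$, sparseness gives $\#S\leq2s$. We define $a,b\in\ell_\nu(S)$ by
$$a_\om=\operatorname{sign}(\varphi_\om(x))\big(\abs{\varphi_\om(x)}-2\theta\big)_+\quad\text{and}\quad b_\om=\varphi_\om(y).$$
Only indices in $S$ contribute to $D(x\pm y)$, and $\abs{\varphi_\om(x)-a_\om}\leq2\theta$. Therefore $D(x\pm y)\leq\norm{a\pm b}_\nu$. Moreover, $\norm{a}_\nu\leq D(x)$, and $\norm{b}_\nu\leq2\norm{y}_X$ by (\ref{eq-few}). By (2) of Remark \ref{rem-basic} we get
$$\frac{D(x+y)^p+D(x-y)^p}{2}\leq\big(D(x)^2+4\nu\norm{y}^2_X\big)^{\frac p2}\leq D(x)^p+(4\nu)^{\frac p2}\norm{y}^p_X.$$
Since $U_p(E)=1$, the function $F$ satisfies the hypothesis of Lemma \ref{lem-gauge} with $K=4(4\nu)^{p/2}$. Hence $U_p(X)\leq3\cdot28^{1/p}\cdot2\sqrt\nu\leq168\sqrt\nu$.
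\end{proof}

\subsection{The case of random tensors}\label{sec-random}

We fix $1<p\leq2$, integers $m,d,k\geq1$ and a space $Z=(\R^k,\norm{\cdot}_Z)$ such that
\begin{equation}\label{eq-position}
\norm{z}_p\leq\norm{z}_Z\leq\Lambda\norm{z}_p\quad\text{for all }z\in\R^k.
\end{equation}
Let $H$ be the Hilbert space tensor product of $m$ copies of $\ell^d_2$, and let $E=\ell^k_p(H)$, which we identify with $\R^k\otimes H$. Note that $U_p(E)=1$. For $V=(V_i)^k_{i=1}\in E$ and $f\in B_{Z^*}$ we write $V_f=\sum_if_iV_i\in H$. By (\ref{eq-position}) we have $\norm{f}_{p'}\leq\Lambda$, and hence
\begin{equation}\label{eq-slice}
\abs{V_f}\leq\Lambda\norm{V}_E.
\end{equation}

Let $\F\subseteq B_{Z^*}$ be a $\frac12$-net of $B_{Z^*}$ with $\#\F\leq5^k$, so that $\norm{z}_Z\leq2\max_{f\in\F}\abs{f(z)}$. Suppose that for each $f\in\F$ and $1\leq j\leq m$ we are given an orthonormal basis $(u^{f,j}_i)^d_{i=1}$ of $\ell^d_2$. For $\om=(f,a)$ in $\Om=\F\times\{1,\dots,d\}^m$ we put
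$$t_\om=u^{f,1}_{a_1}\otimes\cdots\otimes u^{f,m}_{a_m}\in H\quad\text{and}\quad\varphi_\om(V)=\ip{V_f}{t_\om}.$$
For each $f$ the vectors $(t_{f,a})_a$ form an orthonormal basis of $H$. Finally, we set
\begin{equation}\label{eq-parameters}
L=5k+2m\log d,\qquad\mu=e\Big(\frac Ld\Big)^{\frac m2},\qquad s=kd^{2m}.
\end{equation}

\begin{lem}\label{lem-random}
The bases can be chosen in such a way that
\begin{itemize}
\item[(1)] $\abs{\ip{t_\om}{t_{\om'}}}\leq\mu$ for all $\om\neq\om'$;
\item[(2)] $(\varphi_\om)_{\om\in\Om}$ is $(2\Lambda\mu,s)$-sparse on $E$.
\end{itemize}
\end{lem}

\begin{proof}
We choose all the bases independently according to the Haar measure. Let $\gamma_1,\dots,\gamma_m$ be independent standard Gaussian vectors in $\R^d$ and $h\in H$. Using $(\E\abs{g_1}^L)^{1/L}\leq\sqrt L$ and Minkowski's inequality in each of the $m$ variables, we get
$$\big(\E\abs{\ip{h}{\gamma_1\otimes\cdots\otimes\gamma_m}}^L\big)^{\frac1L}\leq L^{\frac m2}\abs{h}.$$
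The length and the direction of $\gamma_j$ are independent, and $\E\abs{\gamma_j}^L\geq d^{L/2}$. Thus $(\E\abs{\ip{h}{t_\om}}^L)^{1/L}\leq(L/d)^{m/2}\abs{h}$, and by Markov's inequality
\begin{equation}\label{eq-tail}
\mathbb{P}\big(\abs{\ip{h}{t_\om}}>\mu\abs{h}\big)\leq e^{-L}.
\end{equation}
Let $N=\#\Om$. We have $d^m\leq N\leq5^kd^m$, and hence $N^2e^{-L}\leq\frac14$.

Consider $\om=(f,a)\neq\om'=(f',a')$. If $f=f'$, then $t_\om$ and $t_{\om'}$ are orthogonal, and otherwise they are independent. By (\ref{eq-tail}), (1) fails with probability at most $\frac14$.

For (2) let $n=kd^m=\dim E$, and let $\mathcal{M}\subseteq B_E$ be a $\mu$-net of $B_E$ with at most $(1+2/\mu)^n$ elements. Since $2/\mu\leq d^{m/2}\leq N$, we have $\#\mathcal{M}\leq(2N)^n$. We call $f\in\F$ bad for $V\in\mathcal{M}$ if $\max_a\abs{\varphi_{f,a}(V)}>\Lambda\mu$. For a fixed $V$ these events are independent as $f$ varies, and each has probability at most $d^me^{-L}$ by (\ref{eq-slice}) and (\ref{eq-tail}). The probability that some $V\in\mathcal{M}$ has more than $n$ bad functionals is therefore at most
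$$(2N)^n\big(\#\F\cdot d^me^{-L}\big)^{n+1}\leq(2N)^n(4N)^{-n-1}\leq\tfrac14.$$

We fix bases for which neither of the two exceptional events occurs. Given $W\in B_E$, we choose $V\in\mathcal{M}$ with $\norm{W-V}_E\leq\mu$. If $f$ is not bad for $V$, then $\abs{\varphi_{f,a}(W)}\leq2\Lambda\mu$ for all $a$ by (\ref{eq-slice}). This leaves at most $nd^m=s$ indices.
\end{proof}

\begin{prop}\label{prop-factor}
With the above notation, suppose that $\nu\geq4$ and
\begin{equation}\label{eq-condition}
5\Lambda\mu\,s^{2/\nu}\leq1.
\end{equation}
Then there is a norm $\norm{\cdot}_X\geq\norm{\cdot}_E$ on $\R^k\otimes H$ such that $U_p(X)\leq168\sqrt\nu$,
\begin{equation}\label{eq-elementary}
\norm{z\otimes h}_X\leq3\norm{z}_Z\abs{h}\quad\text{for all }z\in Z,\ h\in H,
\end{equation}
and $Z$ $12$-factors through $\Le^m_d(X)$.
\end{prop}

\begin{proof}
We take the system of Lemma \ref{lem-random}. For $\theta=2\Lambda\mu$ we have $2\theta(2s)^{1/\nu}\leq\frac45\cdot2^{1/4}<1$. Let $X$ be the space given by Proposition \ref{prop-smooth}.

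To prove (\ref{eq-elementary}) let $\norm{z}_Z=\abs{h}=1$. Then $\norm{z\otimes h}_E\leq1$ and $\abs{\varphi_\om(z\otimes h)}\leq\abs{\ip{h}{t_\om}}$. We enumerate $\Om$ so that $c_j=\abs{\ip{h}{t_{\om_j}}}$ is non-increasing. For suitable signs, (1) of Lemma \ref{lem-random} gives
$$jc_j\leq\Big\vert\sum^j_{i=1}\pm t_{\om_i}\Big\vert\leq(j+j^2\mu)^{\frac12},$$
so that $c_j\leq j^{-1/2}+\sqrt\mu$. Since $\nu\geq4$ and $\Lambda\geq1$, (2) of Proposition \ref{prop-smooth} and (\ref{eq-condition}) give
$$\norm{z\otimes h}_X\leq1+\Big(\sum_{j\geq1}j^{-2}\Big)^{\frac14}+\sqrt\mu\,s^{1/\nu}\leq1+\Big(\frac{\pi^2}{6}\Big)^{\frac14}+\frac1{\sqrt5}<3.$$

We identify $m$-linear maps on $(\ell^d_2)^m$ with linear maps on $H$, and we define $J:Z\rightarrow\Le^m_d(X)$ by $(Jz)(h)=z\otimes h$. By (\ref{eq-elementary}) we have $\norm{J}\leq3$.

Every $A\in\Le^m_d(X)$ has the form $A(h)=(B_ih)^k_{i=1}$ with linear maps $B_i:H\rightarrow H$. We define $Q:\Le^m_d(X)\rightarrow Z$ by
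$$QA=d^{-m}(\operatorname{tr}B_i)^k_{i=1}.$$
Then $QJ=I_Z$. Given $f\in\F$, we compute the traces in the basis $(t_{f,a})_a$ and obtain
$$f(QA)=d^{-m}\sum_a\varphi_{f,a}\big(A(t_{f,a})\big).$$
Each $t_{f,a}$ is a tensor product of unit vectors, so that $\norm{A(t_{f,a})}_X\leq\norm{A}$. By (1) of Proposition \ref{prop-smooth} we get $\abs{f(QA)}\leq2\norm{A}$ for all $f\in\F$. Hence $\norm{Q}\leq4$.
\end{proof}

\subsection{The embedding theorem}

Let $\mathcal{Z}_p(k)$ be the class of $k$-dimensional normed spaces whose Banach-Mazur distance to $\ell^k_p$ is at most $k^{1/p'}$. It always contains $\ell^k_1$. By John's theorem $\mathcal{Z}_2(k)$ contains every $k$-dimensional space.

\begin{thm}\label{thm-embed}
For every $m\geq1$ there is $d_0(m)$ such that the following hold for all $1<p\leq2$, with $\kappa$ given by (\ref{eq-kappa}).
\begin{itemize}
\item[(1)] Let $d\geq d_0(m)$, $k\leq d^\kappa/4000$ and $Z\in\mathcal{Z}_p(k)$. Then $Z$ $12$-factors through $\Le^m_d(X)$ for some space $X$ with $\dim X=kd^m$ and $U_p(X)\leq600\sqrt{\log d}$.
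\item[(2)] For every $0<\eta\leq\frac12$ there is a separable Banach space $X_{p,\eta}$, independent of $m$, with $U_p(X_{p,\eta})\leq600/\sqrt\eta$ and the following property. Whenever $d\geq d_0(m)$ and $k\leq d^{\kappa(1-\eta)}/1400$, every $Z\in\mathcal{Z}_p(k)$ $13$-factors through $\Le^m_d(X_{p,\eta})$.
\end{itemize}
\end{thm}

\begin{proof}
We choose $d_0(m)\geq8$ such that $d^{1/4}\geq1400\,m\log d$ for all $d\geq d_0(m)$. Let $d\geq d_0(m)$ and $0<\eta\leq\frac12$, and put
$$\nu=\frac{12}{\eta}\quad\text{and}\quad k_0=\frac{d^{\kappa(1-\eta)}}{1400}.$$
Since $\kappa(1-\eta)\geq\frac14$, we have $k_0\geq m\log d$. Let $k\leq k_0$ and $Z\in\mathcal{Z}_p(k)$. We may assume (\ref{eq-position}) with $\Lambda=k^{1/p'}$. In (\ref{eq-parameters}) we have $L\leq7k_0$ and $s\leq d^{3m}$. Using (\ref{eq-kappa}) we get
$$5\Lambda\mu\,s^{2/\nu}\leq5e\,k_0^{1/p'}\Big(\frac{7k_0}{d}\Big)^{\frac m2}d^{\frac{m\eta}{2}}=5e\Big(\frac{7k_0^{1/\kappa}}{d^{1-\eta}}\Big)^{\frac m2}\leq\frac{5e}{\sqrt{200}}<1.$$
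By Proposition \ref{prop-factor}, $Z$ $12$-factors through $\Le^m_d(X)$ for a space $X=X(m,d,Z)$ of dimension $kd^m$ with $U_p(X)\leq168\sqrt{12/\eta}\leq600/\sqrt\eta$.

For (1) we take $\eta=1/\log d$. Then $k_0\geq d^\kappa/(1400e)\geq d^\kappa/4000$.

For (2) we use the compactness of the Banach-Mazur compactum. For each $k$ we choose a finite subset of $\mathcal{Z}_p(k)$ such that every member of $\mathcal{Z}_p(k)$ is within distance $\frac{13}{12}$ of one of its elements. Let $X_{p,\eta}$ be the $\ell_p$-sum of the spaces $X(m,d,Z)$ over all admissible $m,d,k$ and all $Z$ in these finite sets. The bound on $U_p$ follows from (2) of Remark \ref{rem-basic}. For each summand $X$, the space $\Le^m_d(X)$ is a 1-complemented subspace of $\Le^m_d(X_{p,\eta})$, and this gives the factorization.
\end{proof}

\begin{rem}\label{rem-optimal}
The exponent $\kappa$ cannot be increased. If $X$ has type $p$ and $\ell^k_1$ is $\lambda$-isomorphic to a subspace of $\Le^m_d(X)$, then Theorem \ref{thm-upper} gives
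$$k\leq\big(C_m\lambda\,T_p(X)\big)^{p'}d^\kappa.$$
\end{rem}

\section{Applications}\label{sec-app}

\subsection{Type of injective tensor products}

The first theorem of the introduction follows from the case $p_0=p$ of Theorem \ref{thm-upper} and of the next result.

\begin{thm}\label{thm-type}
Let $1<p_0\leq p\leq2$, $m\geq1$ and $0<\eta\leq\frac12$. For $d\geq d_0(m)$ we have
$$T_{p_0}(\Le^m_d(X_{p,\eta}))\gtrsim d^{\kappa(1-\eta)/p_0'}.$$
Consequently,
$$\sup_X\,\limsup_{d\rightarrow\infty}\frac{\log T_{p_0}(\Le^m_d(X))}{\log d}=\frac{1}{p_0'}\cdot\frac{mp'}{mp'+2},$$
whether the supremum is taken over all spaces of type $p$ or over all $p$-uniformly smooth spaces.
\end{thm}

\begin{proof}
We apply (2) of Theorem \ref{thm-embed} to $Z=\ell^k_1$ with $k=\lfloor d^{\kappa(1-\eta)}/1400\rfloor\geq1$, and use (4) of Remark \ref{rem-basic}. The formula follows by letting $\eta\rightarrow0$ and from Theorem \ref{thm-upper}.
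\end{proof}

We now return to (\ref{eq-problem}). The usual way to obtain lower bounds for the type 2 constant of an injective tensor product is to estimate the volume ratio of its dual (see \cite{JKPP, MPP}). Recall that the volume ratio of an $N$-dimensional space $Y$ is
$$\operatorname{vr}(Y)=\inf\Big(\frac{\operatorname{vol}B_Y}{\operatorname{vol}\mathcal{E}}\Big)^{\frac1N},$$
where the infimum is over all ellipsoids $\mathcal{E}\subseteq B_Y$. Our counterexample cannot be detected in this way.

\begin{cor}\label{cor-counter}
Let $m\geq1$ and $d\geq d_0(m)$. There is a normed space $X$ such that
$$\dim X\leq d^{m+1},\qquad T_2(X)\lesssim\sqrt{\log d}\qquad\text{and}\qquad T_2(\Le^m_d(X))\gtrsim d^{\frac12-\frac1{2(m+1)}}.$$
In particular, (\ref{eq-problem}) fails for every $C$. When $m=1$ we have in addition
$$\operatorname{vr}\big((\ell^d_2\otimes_\ve X)^*\big)\lesssim\sqrt{\log d}.$$
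\end{cor}

\begin{proof}
For $p=2$ we have $\kappa=\frac m{m+1}$. The first assertion follows from (1) of Theorem \ref{thm-embed} with $Z=\ell^k_1$ and $k=\lfloor d^\kappa/4000\rfloor$.

Now let $m=1$. Then $E$ is a Euclidean space of dimension $n=kd$, and (\ref{eq-elementary}) gives
$$\norm{V}_E\leq\norm{V}_X\leq3\sum_i\abs{V_i}\leq3\sqrt k\,\norm{V}_E.$$
The standard basis vectors of $E$ have norm at most 3 in $X$, so that a standard Gaussian vector $\gamma$ in $E$ satisfies $\E\norm{\gamma}_X\leq3T_2(X)\sqrt n$. Let $G:\ell^d_2\rightarrow E$ be a matrix with independent standard Gaussian entries. By Chevet's inequality,
$$\E\norm{G:\ell^d_2\rightarrow X}\lesssim\sqrt d\,\norm{I:E\rightarrow X}+\E\norm{\gamma}_X\lesssim T_2(X)\sqrt n.$$
Let $Y=(\ell^d_2\otimes_\ve X)^*$, and let $B_{HS}$ be the Hilbert-Schmidt unit ball of the $n\times d$ matrices. Urysohn's inequality gives
$$\Big(\frac{\operatorname{vol}B_Y}{\operatorname{vol}B_{HS}}\Big)^{\frac1{nd}}\lesssim\frac{\E\norm{G:\ell^d_2\rightarrow X}}{\sqrt{nd}}\lesssim\frac{T_2(X)}{\sqrt d}.$$
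On the other hand, $\norm{A}_{HS}\leq\sqrt d\,\norm{A:\ell^d_2\rightarrow X}$ for every $A$. By duality $d^{-1/2}B_{HS}\subseteq B_Y$, and thus $\operatorname{vr}(Y)\lesssim T_2(X)$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(1)] By Theorem \ref{thm-type}, an argument for (\ref{eq-TJ}) which remains valid when one of the two factors is an arbitrary 2-uniformly smooth space cannot give an exponent below $\frac14$. The same holds for $r$ factors and the exponent $\frac12-\frac1{2r}$.
\item[(2)] Multilinear forms on $\ell^d_u$, $2\leq u<\infty$, are also considered in \cite{BGJLR}, and the upper bound obtained there has the exponent $\frac12-\frac1{\max\{u,2r\}}$. This exponent also occurs as a lower bound for vector valued maps. Indeed, by Kashin's theorem $\ell^{2d}_{u'}$ contains a uniformly isomorphic copy of $\ell^d_2$. Hence, for $X$ as in Corollary \ref{cor-counter}, the space of $m$-linear maps from $(\ell^{2d}_u)^m$ into $X$ contains a $C_m$-isomorphic copy of $\Le^m_d(X)$. It also contains $\ell^{2d}_{u'}$. Its type 2 constant is therefore at least $C_m^{-1}d^{\frac12-\frac1{\max\{u,2r\}}}$, where $r=m+1$.
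\end{itemize}
\end{rem}

\subsection{Cotype of projective tensor products}

For a Banach space $Y$ we put
$$\Nu^m_d(Y)=\underbrace{\ell^d_2\otimes_\pi\cdots\otimes_\pi\ell^d_2}_{m}\otimes_\pi Y.$$
Since the Euclidean factors are finite dimensional, we have $\Nu^m_d(Y)^*=\Le^m_d(Y^*)$ and $\Le^m_d(X)^*=\Nu^m_d(X^*)$ isometrically. By Pisier's $K$-convexity theorem (\cite{P1}), if $Y$ has nontrivial type and cotype $q$, then $Y^*$ has type $q'$.

\begin{thm}\label{thm-cotype}
Let $2\leq q\leq q_0<\infty$, $m\geq1$ and $\kappa=\frac{mq}{mq+2}$.
\begin{itemize}
\item[(1)] If $Y$ has nontrivial type and cotype $q$, then for every $d\geq1$ we have
$$C_{q_0}(\Nu^m_d(Y))\leq C_m\,T_{q'}(Y^*)\,d^{\kappa/q_0}.$$
\item[(2)] For every $0<\eta\leq\frac12$ there is a uniformly convex space $Y$ of cotype $q$ such that
$$C_{q_0}(\Nu^m_d(Y))\gtrsim d^{\kappa(1-\eta)/q_0}\quad\text{for all }d\geq d_0(m).$$
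If $q=2$, then for these $d$ every normed space of dimension at most $d^{\kappa(1-\eta)}/1400$ $13$-factors through $\Nu^m_d(Y)$.
\end{itemize}
\end{thm}

\begin{proof}
(1) By (1) of Remark \ref{rem-basic} we have $C_{q_0}(\Nu^m_d(Y))\leq T_{q_0'}(\Le^m_d(Y^*))$. We apply Theorem \ref{thm-upper} with $p=q'$ and $p_0=q_0'$.

(2) Let $p=q'$ and $Y=X_{p,\eta}^*$. As the dual of a $p$-uniformly smooth space, $Y$ is uniformly convex and has cotype $q$. By (2) of Theorem \ref{thm-embed} and duality, $Z^*$ $13$-factors through $\Nu^m_d(Y)$ whenever $k\leq d^{\kappa(1-\eta)}/1400$ and $Z\in\mathcal{Z}_p(k)$. The choice $Z=\ell^k_1$ gives the lower estimate by (4) of Remark \ref{rem-basic}. When $q=2$, the space $Z^*$ is an arbitrary $k$-dimensional space.
\end{proof}

The second theorem of the introduction is the case $p=q=2$, $m=1$ of Theorem \ref{thm-embed}, Theorem \ref{thm-cotype} and Remark \ref{rem-optimal}.

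\end{document}
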